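# A Torelli theorem for anti-symplectic involutions of rational surfaces, and its failure after ten blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider any symplectic form on $S^2\times S^2$ or on a blow-up of $\mathbb{CP}^2$ in at most nine points. We prove that an anti-symplectic involution with nonempty connected fixed set is real algebraic, and is determined up to symplectic conjugacy by its action on cohomology. We deduce the Hamiltonian classification of anti-symplectic involutions and of real Lagrangians in del Pezzo surfaces of degree at least five. The bound nine is sharp. For each $k\ge10$, the $k$-fold blow-up has symplectic forms with arbitrarily many anti-symplectic involutions that are smoothly isotopic but pairwise not symplectically conjugate.

## 1. Introduction

Let $Q=S^2\times S^2$ and $X_k=\mathbb{CP}^2\#k\overline{\mathbb{CP}}{}^2$. Throughout, $X$ is one of these manifolds, $\omega$ is a symplectic form with canonical class $K$, and $c$ is an involution with $c^*\omega=-\omega$. A nonempty fixed set $\operatorname{Fix}c$ is called a *real Lagrangian*. A form, a cohomology class or an almost complex structure is *real* if $c$ reverses its sign.

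### Previous results

Brendel, Kim and Moon [BKM1] posed the task of classifying real Lagrangians in monotone toric del Pezzo surfaces up to Hamiltonian isotopy. Kim [Ki2] extended the problem to all del Pezzo surfaces. The recent sequel [BKM2] asks for the classification of the involutions themselves, and whether they are all real algebraic. The best results so far are these.

- Real Lagrangians are classified in $\mathbb{CP}^2$ and in monotone $Q$ [Ki1, Ki2]. Lagrangian spheres and projective planes in small rational surfaces are understood without using an involution; see [BLW] and its references.
- Involutions of monotone $Q$ that fix a sphere are unique up to Hamiltonian conjugation [KM].
- On toric del Pezzo surfaces, the possible homological actions and topological types of fixed sets are known [BKM2].
- Kharlamov and Shevchishin [KS, Theorem 1.1] state, with an outline of proof, that every $(X,\omega,c)$ is equivariantly *deformation equivalent* to a real Kähler surface. They also state that it is itself Kähler if it admits no equivariant blow-down.

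Without an involution, a deformation between cohomologous forms on $X$ can be replaced by an isotopy [Mc]. The real case is different: already the space of real monotone forms on $Q$ is disconnected [Sm].

### New results

If $B$ is a real integral class, then $c$ lifts to an antilinear isometry of the line bundle of class $B$ whose square is a well-defined sign $\beta_c(B)$ (Lemma 2.1). All these signs are $+1$ if $c$ has a fixed point. Consider the condition
$$K\cdot[\omega]<0,\quad\text{or}\quad \operatorname{Fix}c\text{ is orientable (possibly empty).}\tag{$*$}$$
The first alternative holds for every symplectic form on $Q$ and on $X_k$ with $k\le9$.

**Theorem 1.** *Suppose $(X,\omega,c)$ satisfies $(*)$.*

*(a) If $\omega'$ is cohomologous to $\omega$ and joined to it by a path of real symplectic forms, then $\omega'=f^*\omega$ for a diffeomorphism $f$ commuting with $c$.*

*(b) Let $c'$ be another anti-symplectic involution of $(X,\omega)$, and suppose each fixed set is connected or empty. If $c^*=c'^*$ on $H^2(X;\mathbb Z)$ and $\beta_c=\beta_{c'}$, then $c$ and $c'$ are conjugate by a symplectomorphism.*

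*(c) If $K\cdot[\omega]<0$, there is a complex structure for which $\omega$ is Kähler and $c$ is antiholomorphic.*

**Theorem 2.** *Let $(X,\omega)$ be monotone.*

*(a) Anti-symplectic involutions with diffeomorphic nonempty fixed sets are conjugate by a symplectomorphism.*

*(b) Let $X=Q$, or $X=X_k$ with $k\le4$. Two anti-symplectic involutions are conjugate by a Hamiltonian diffeomorphism if and only if they have the same pair $(c^*,\beta_c)$. Two real Lagrangians are Hamiltonian isotopic if and only if they are diffeomorphic and homologous mod $2$. The numbers of Hamiltonian classes are:*

| | $Q$ | $X_0$ | $X_1$ | $X_2$ | $X_3$ | $X_4$ |
|---|---|---|---|---|---|---|
| involutions with fixed points | 2 | 1 | 1 | 2 | 8 | 26 |
| free involutions | 3 | 0 | 0 | 0 | 3 | 0 |
| real Lagrangians | 2 | 1 | 1 | 2 | 8 | 16 |

Part (b) settles the classification problems of [BKM1, BKM2] for toric del Pezzo surfaces. Without $(*)$, both Theorem 1(a) and Theorem 1(b) fail.

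**Theorem 3.** *For every $k\ge10$ and every $\nu$, there is a symplectic form $\omega$ on $X_k$ with anti-symplectic involutions $c_1,\dots,c_\nu$ such that:*

1. *each $c_i$ is antiholomorphic for a complex structure compatible with $\omega$, acts as $-1$ on $H^2$, and has fixed set $\#_{k+1}\mathbb{RP}^2$;*
2. *the $c_i$ are conjugate by diffeomorphisms isotopic to the identity, and the triples $(X_k,\omega,c_i)$ are equivariantly deformation equivalent;*
3. *no two of the $c_i$ are conjugate by a symplectomorphism.*

I do not know whether the fixed sets in Theorem 3 are inequivalent as Lagrangian submanifolds.

For *disconnected* fixed sets, Theorems 1(c) and 2(a) use the deformation theorem of [KS] quoted above. Nothing else depends on it.

### Method and credit

A generic path of real almost complex structures crosses two kinds of walls. At one a real $(-2)$-sphere appears, and at the other a real $(-1)$-torus. Theorem 3.1 shows that these are the only obstructions to keeping the symplectic class fixed. Walls of the first kind are crossed by flops, an idea used in [KS] for minimal conic bundles. Walls of the second kind are harmless under $(*)$, and they produce Theorem 3.

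The role of $(-1)$-tori was suggested by the elliptic twists of Shevchishin and Smirnov [SS]. To detect them we combine Kronheimer's use of Seiberg–Witten theory in families [Kr] with a degree for the real equations, as in Miyazawa's work [Mi].

## 2. Preliminaries

We identify $H_2$ with $H^2$ and fix the deformation class of $\omega$. An almost complex structure $J$ is *tamed* if a form in this deformation class tames it. A *curve* is the image of a simple $J$-holomorphic map from a closed connected surface. A class is *$J$-effective* if it is a possibly empty sum of classes of curves.

The *forward cone* is the component of $\{B^2>0\}$ containing $[\omega]$. Let $\mathcal E$ be the set of classes $E$ of smoothly embedded spheres with $E^2=K\cdot E=-1$. Let $\mathcal C$ be the set of classes in the forward cone that are positive on $\mathcal E$. We use the following standard facts [Ta, LL1, LL2, Mc, KK].

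**(S1)** The cone $\mathcal C$ is open, and is the set of classes of forms in the deformation class. Cohomologous forms in the deformation class are isotopic. Distinct elements of $\mathcal E$ intersect nonnegatively. For tamed $J$, each element of $\mathcal E$ is a sum of classes of rational curves.

**(S2)** Let $B$ be integral with $B^2-K\cdot B\ge0$, and suppose $P\cdot(K-B)<0$ for some $P\in\mathcal C$. Then $B$ is $J$-effective for every tamed $J$. In particular, $B$ is nonnegative on $\mathcal C$.

**(S3)** If $X=X_k$ with $k\ge3$ and $\Omega\in\mathcal C$, there is an orthogonal basis $H,E_1,\dots,E_k$ with $H^2=1$, $E_i\in\mathcal E$ and $K=-3H+\sum E_i$, in which
$$\Omega=\lambda H-\textstyle\sum a_iE_i,\qquad a_1\ge\dots\ge a_k>0,\qquad\lambda\ge a_1+a_2+a_3.$$

A *Real* bundle is a complex vector bundle with an antilinear involution covering $c$.

**Lemma 2.1.** *Let $c$ be an involution of a simply connected manifold, and let $L$ be a Hermitian line bundle with $c^*L\cong\bar L$. Then $c$ has an antilinear isometric lift with square $\pm1$. The sign is unique, and the lift is unique up to isomorphism. The sign is $+1$ if $c$ has a fixed point.*

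*Proof.* Any antilinear isometric lift has square $e^{ih}$, where $h+h\circ c$ is a constant in $2\pi\mathbb Z$. Multiplying the lift by $e^{ig}$ adds $g-g\circ c$ to $h$. Taking $g=-h/2$ makes the square $\pm1$.

If two lifts with constant squares differ by $e^{ig}$, then $g-g\circ c$ is constant, hence zero. The lifts are then conjugate by $e^{ig/2}$. Finally, an antilinear isometry of a complex line has square $+1$. ∎

For a curve $C$ of geometric genus $g$, put $d(C)=-K\cdot C+g-1$. Call a real tamed $J$ *regular* if all curves have $d\ge0$. Call it *subregular* if exactly one curve has $d<0$, and this curve is $c$-invariant with $d=-1$.

**Lemma 2.2.** *Regular structures are dense. Every path of real tamed structures can be perturbed, with fixed endpoints, so that all its interior points are regular or subregular. The same holds among real $\omega$-compatible structures.*

*Proof.* This is the usual transversality argument; compare [We]. Every curve has an embedded point $x\ne c(x)$ lying on none of a given finite set of other curves. We may perturb $J$ freely near $x$ and symmetrically near $c(x)$. So the universal moduli spaces of invariant curves, of non-invariant curves, and of pairs of distinct invariant curves are all cut out transversely.

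Their indices are $d(C)$, $2d(C)$ and $d(C)+d(C')$ respectively. By Sard–Smale, only indices $\ge0$ occur for generic $J$, and only indices $\ge-1$ occur on a generic path. ∎

**Lemma 2.3.** *Let $J$ be tamed, let $\Omega\in\mathcal C$, and let $C$ be a curve with $\Omega\cdot C\le0$.*

*(a) If $K\cdot\Omega<0$, then $C$ is an embedded sphere with $C^2\le-2$.*

*(b) $J$ is not regular. If $J$ is subregular, then $C$ is its curve with $d=-1$. If in addition $K\cdot\Omega<0$ or $\operatorname{Fix}c$ is orientable, then $C$ is an embedded $(-2)$-sphere.*

*Proof.* A curve of nonnegative square lies in the closed forward cone. Hence $C^2<0$, and also $C\notin\mathcal E$.

(a) If $C^2+K\cdot C\ge0$, then (S2) applies to $K+C$, with $P$ the class of a taming form. This gives $\Omega\cdot C\ge-K\cdot\Omega>0$, a contradiction. So $C$ is an embedded sphere, by adjunction.

(b) Adjunction gives $C^2=g-1+d(C)+2\delta$, where the integer $\delta\ge0$ vanishes exactly for embedded curves. A negative curve with $d\ge0$ therefore lies in $\mathcal E$. A negative curve with $d=-1$ is an embedded $(-2)$-sphere or an embedded $(-1)$-torus.

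If $K\cdot\Omega<0$, part (a) excludes the torus. The degree of a Real line bundle on a curve is congruent mod $2$ to $w_1$ of its real part. So if $\operatorname{Fix}c$ is orientable, invariant embedded curves have even square, which again excludes the torus. ∎

## 3. A Nakai–Moishezon criterion for taming forms

**Theorem 3.1.** *Let $J$ be tamed. A class $\Omega\in\mathcal C$ that is positive on all curves contains a form taming $J$. If $J$ and $\Omega$ are real, the form can be chosen real.*

No genericity is assumed. The proof combines Sullivan's duality [Su] with an analogue of Siu's decomposition of positive currents. The cut-off argument below is modelled on the Skoda–El Mir theorem.

Fix a $J$-invariant metric, and let $\mathbb P\to X$ be the bundle of complex tangent lines. For $\ell\in\mathbb P$ and a $2$-form $\alpha$, write $\alpha(\ell)=\alpha(v,Jv)$, where $v\in\ell$ is a unit vector. A *positive current* is a functional $T(\alpha)=\int_{\mathbb P}\alpha(\ell)\,dm$, with $m$ a finite positive measure. For $Z\subset X$, write $m(Z)$ for the mass lying over $Z$.

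**Lemma 3.2.** *Let $T$ be a closed positive current and $C$ a curve.*

*(a) $m(\{x\})=0$ for every $x\in X$.*

*(b) If $m(C)=0$, then $[T]\cdot C\ge0$.*

*(c) The part $T_C$ of $T$ lying over $C$ equals $\lambda[C]$ for some $\lambda\ge0$.*

*Proof.* (a) In coordinates centred at $x$, choose a $1$-form $\gamma$ with linear coefficients such that $d\gamma$ is positive on complex lines at $x$. Let $\chi$ be a cut-off function equal to $1$ near $0$. The forms $d(\chi(\cdot/\epsilon)\gamma)$ are uniformly bounded, have supports shrinking to $x$, and equal $d\gamma$ at $x$. Since $T$ vanishes on them, letting $\epsilon\to0$ gives (a).

For (b) and (c) we smooth the current $[C]$. Below, $b$ denotes positive constants independent of $\epsilon$. Choose vector fields $V_1,\dots,V_N$ spanning $TX$, and let $\phi_a$ be the time-one flow of $\sum a_iV_i$. Let $\rho$ be a smooth compactly supported probability density on $\mathbb R^N$ with $\rho(0)>0$. Put
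$$\eta_\epsilon=\int\epsilon^{-N}\rho(a/\epsilon)\,[\phi_a(C)]\,da .$$

For each $y$, the map $a\mapsto\phi_a(y)$ is a submersion near $0$. It pushes $\epsilon^{-N}\rho(a/\epsilon)\,da$ forward to a density $k_\epsilon(y,x)\le b\epsilon^{-4}$. This density vanishes if $\operatorname{dist}(x,y)>b\epsilon$, and is at least $\epsilon^{-4}/b$ if $\operatorname{dist}(x,y)\le\epsilon/b$.

Thus $\eta_\epsilon$ is a smooth closed form dual to $C$, supported within distance $b\epsilon$ of $C$. For a line $\ell$ at $x$,
$$\eta_\epsilon(\ell)=\int_Ck_\epsilon(y,x)\,\big\langle\operatorname{vol}(d\phi_ae,\,d\phi_aJe,\,v,\,Jv)\big\rangle\,d\!\operatorname{area}(y).$$
Here $e\in T_yC$ is a unit vector, and the brackets denote the conditional average over $\{a:\phi_a(y)=x\}$.

Let $w$ be the component of $d\phi_ae$ orthogonal to $\ell$. Since $d\phi_aJe=Jd\phi_ae+O(\epsilon)$, the volume in the integrand is
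$$|w|^2+O(\epsilon|w|)\ \ge\ \tfrac12|w|^2-b\epsilon^2 .$$
The area of $C$ in a ball of radius $r$ is $O(r^2)$, also at singular points. Hence
$$\eta_\epsilon(\ell)\ge-b\quad\text{for all }\ell.\tag{1}$$
Since $[T]\cdot C=T(\eta_\epsilon)$ and the supports shrink to $C$, this proves (b).

Near an embedded point, write $C=\{\zeta=0\}$ with $\zeta$ a submersion to $\mathbb R^2$. The complex line through $d\phi_ae$ is $O(\epsilon)$-close to $\ker d\zeta$. So $\|d\zeta|_\ell\|\le b(|w|+\epsilon)$. The lower bound on $k_\epsilon$ now gives
$$\eta_\epsilon(\ell)\ge b^{-1}\epsilon^{-2}\|d\zeta|_\ell\|^2-b\quad\text{where }|\zeta|\le\epsilon/b .$$
Combine this with (1) and the fact that $T(\eta_\epsilon)$ is constant. After rescaling $\epsilon$, we get on a smaller neighbourhood
$$\int_{|\zeta|\le\epsilon}\|d\zeta|_\ell\|^2\,dm\le b\epsilon^2.\tag{2}$$
In particular, $m$-almost every line over the embedded part of $C$ is tangent to $C$.

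Let $\gamma$ be a $1$-form supported in this neighbourhood, and put $\chi_\epsilon=\chi(\zeta/\epsilon)$, with $\chi$ supported in the unit disc. By (2) and Cauchy–Schwarz,
$$|T(\chi_\epsilon\,d\gamma)|=|T(d\chi_\epsilon\wedge\gamma)|\le b\,m(0<|\zeta|\le\epsilon)^{1/2}\longrightarrow0 .$$
So $T_C$ is a closed current of top dimension on the embedded part of $C$. That surface is connected, so $T_C$ is a constant multiple of $[C]$ there. The finitely many remaining points carry no mass, by (a). ∎

*Proof of Theorem 3.1.* Suppose no closed form in $\Omega$ is positive on $\mathbb P$. By Hahn–Banach in $C^0(\mathbb P)$, there is a nonzero positive current $T$ with $T(\alpha)\le0$ for all $\alpha\in\Omega$. It must vanish on exact forms. So $T$ is closed and $[T]\cdot\Omega\le0$.

Distinct curves meet in finite sets. By Lemma 3.2(a), only countably many curves $C_i$ carry mass. By part (c),
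$$T=\sum\lambda_i[C_i]+R,$$
with convergence in mass, where $R$ is closed, positive, and has no mass on any curve. By part (b), $[R]$ is nonnegative on all curves.

By (S2), every rational class in $\mathcal C$ has a $J$-effective multiple. Hence $[R]$ is nonnegative on the open set $\mathcal C$. Therefore $[R]\cdot\Omega>0$ unless $[R]=0$. In the latter case $R$ vanishes on a taming form, so $R=0$. Since $T\ne0$ and $\Omega\cdot C_i>0$, we get $[T]\cdot\Omega>0$, a contradiction.

In the real case, replace a taming form $\alpha$ by $(\alpha-c^*\alpha)/2$. ∎

## 4. Proof of Theorem 1(a)

Put $\Omega=[\omega]$. Call a real tamed $J$ *$\Omega$-tame* if a real form in $\Omega$ tames it. These forms make up a convex set. By the equivariant Moser argument, they define a single isomorphism class $[J,\Omega]$ of symplectic manifolds with involution. Regular structures are $\Omega$-tame, by Lemma 2.3 and Theorem 3.1.

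Call $J$ *good* if $[J',\Omega]$ is the same for all regular $J'$ in some $C^\infty$-neighbourhood of $J$. Every $\Omega$-tame structure is good. Since regular structures are dense, this common value is a locally constant function on the set of good structures.

The path from $\omega$ to $\omega'$ gives a path of real tamed structures. By Lemma 2.2, we may take it to consist of regular and subregular structures, with regular endpoints tamed by $\omega$ and $\omega'$. It suffices to show that all its points are good. By Lemma 2.3 and Theorem 3.1, only the following case remains.

**Proposition 4.1.** *Assume $(*)$. Let $J$ be subregular, with an invariant $(-2)$-sphere $S$ whose class $A$ satisfies $\Omega\cdot A\le0$. Then $J$ is good.*

*Proof.* **Step 1: isolating the wall.** The reflection $r(B)=B+(B\cdot A)A$ is induced by a diffeomorphism supported near $S$. It preserves $K$ and the forward cone, and hence $\mathcal C$.

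Choose a real form $\omega_+$ taming $J$. If $\Omega\cdot A<0$, then $r\Omega$ is positive on all $J$-curves, by Lemma 2.3(b). In that case we use Theorem 3.1 to choose $\omega_+$ in the class $r\Omega$.

The intersection form has signature $(1,b_2-1)$. So only finitely many integral classes $B$ satisfy
$$B^2=-2,\qquad K\cdot B=0,\qquad\Omega\cdot B\le0<[\omega_+]\cdot B .$$
There is a $C^0$-neighbourhood $\mathcal U$ of $J$, consisting of real structures tamed by $\omega_+$, in which no such $B\ne A$ is represented by a sphere. Otherwise, Gromov compactness for $C^0$-convergent structures [IS] would express $B$ as a sum of rational $J$-curves. All of these except $S$ have $c_1\ge1$. So $B$ would be a positive multiple of $A$, hence equal to $A$.

Let $\mathcal W\subset\mathcal U$ be the set of structures with a sphere in class $A$. For $J_0\in\mathcal W$, this sphere $S_0$ is unique, embedded and invariant. Any $J_0$-holomorphic stable curve in class $A$ contains $S_0$, since $A^2<0$, and so equals $S_0$ for area reasons. Thus $A$-spheres of nearby structures are close to $S_0$.

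The normal Cauchy–Riemann operator of $S_0$ is injective, because the normal degree is negative. Its invariant part has index $-1$, so its cokernel is one-dimensional. By the implicit function theorem and the transversality in Lemma 2.2, $\mathcal W$ is near $J_0$ the zero set of a function $\kappa$ with $d\kappa\ne0$.

Hence $\mathcal W$ locally has two connected sides. Regular structures on one side are joined by a generic path in that side. By the choice of $\mathcal U$, Lemma 2.3 and Theorem 3.1, this path consists of $\Omega$-tame structures. So $[\,\cdot\,,\Omega]$ takes one value on each side, and $J_0$ is good exactly when the two values agree. It follows that goodness is both open and closed in $\mathcal W$.

**Step 2: the local model.** Let
$$\mathfrak b=\{(\xi,\ell)\in\mathfrak{sl}_2(\mathbb C)\times\mathbb{CP}^1:\ \xi\ell\subset\ell\},\qquad N_s=\{(\xi,\ell)\in\mathfrak b:\ \xi|_\ell=s\}.$$
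This is Atiyah's flop family, and $N_0$ is the total space of $\mathcal O(-2)$. An antiunitary map $j$ of $\mathbb C^2$ with $j^2=\pm1$ gives the involution $(\xi,\ell)\mapsto(j\xi j^{-1},j\ell)$ of each $N_s$ with $s\in\mathbb R$. Choose the sign according to whether $c|_S$ has fixed points.

By Lemma 2.1, the normal bundle of $S$ is isomorphic to $N_0$ as a Real bundle. So there is an equivariant tubular neighbourhood in which $J$ agrees along $S$ with the complex structure of $N_0$. Interpolating in a thin neighbourhood gives a $C^0$-small path in $\mathcal W$ from $J$ to a structure $J_0$ that equals the model near $S$. By Step 1, it suffices to prove that $J_0$ is good.

**Step 3: the flop.** Put $U_s=N_s\cap\{|\xi|\le2\epsilon\}$, with $U_0$ inside the model neighbourhood and $s$ small. The collar $\{\epsilon\le|\xi|\le2\epsilon\}$ of $U_s$ projects isomorphically onto the corresponding part of $\{\det\xi=-s^2\}$.

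Trivialize these collars equivariantly as a family depending on $s^2$. After shrinking the collars, extend this to an equivariant trivialization of the family $U_s$. We obtain real complex structures $I_s$ on $U_0$, with $I_s=I_{-s}$ on the collar.

Let $\chi$ be an invariant function on $U_0$ that equals $1$ off the collar and $0$ near $\partial U_0$. Define $J_s(x)=I_{\chi(x)s}(x)$ on $U_0$, and $J_s=J_0$ elsewhere.

For $s\ne0$, replacing $\ell$ by the other eigenline of $\xi$ is an equivariant biholomorphism $N_s\to N_{-s}$. In our trivialization it is the identity on the collar. So it extends to an equivariant isomorphism
$$\tau_s:(X,J_s)\longrightarrow(X,J_{-s}).$$
The two eigenline bundles are dual to each other, so $\tau_s$ sends $A$ to $-A$. Being supported in $U_0$, it acts on homology as $r$.

The path $J_s$ is transverse to $\mathcal W$. Otherwise $S$ would extend to first order in $s$. This would give a holomorphic section of the vector bundle $\mathfrak b\to\mathbb{CP}^1$ with eigenvalue $1$. But such a section is a constant traceless matrix preserving every line, so it is zero.

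**Step 4: comparing the sides.** Fix a small $s>0$ and a regular $J'$ very close to $J_s$. Then $J''=(\tau_s)_*J'$ is regular and lies on the other side of $\mathcal W$. The map $\tau_s$ gives
$$[J',\Omega]=[J'',r\Omega],\qquad[J'',\Omega]=[J',r\Omega].$$
If $\Omega\cdot A=0$, then $r\Omega=\Omega$ and we are done. If $\Omega\cdot A<0$, both right-hand sides are the class of $(X,\omega_+,c)$. In either case $[J',\Omega]=[J'',\Omega]$. ∎

## 5. Proofs of Theorem 1(b) and 1(c)

Write $\bar B=-c^*B$. This involution preserves $K$, $\mathcal E$ and $\mathcal C$. For regular $J$, every rational curve has $c_1\ge1$. So by (S1), each $E\in\mathcal E$ is represented by a unique embedded sphere.

If $\bar E=E$ or $E\cdot\bar E=0$, we get an invariant sphere or a disjoint conjugate pair. It can be blown down equivariantly, and $X$ is recovered by blowing up an invariant ball or a conjugate pair of balls [Ri]. This does not change the number of components of the fixed set. Call $(X,\omega,c)$ *minimal* if there is no such $E$.

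**Lemma 5.1.** *Suppose $(X,\omega,c)$ is minimal, and that $b_2(X)\le5$ or $\operatorname{Fix}c$ is connected or empty. Then $X=\mathbb{CP}^2$ or $X=Q$.*

*Proof.* Suppose $X=X_k$ with $k\ge1$. Minimality means that $E\cdot\bar E\ge1$ for all $E\in\mathcal E$.

For $k=1,2,3,4$, the intersection graph of $\mathcal E$ is a point, a path with three vertices, a hexagon, or the Petersen graph. None of these has an involution sending every vertex to a neighbour. For the last three, such an involution would create a $4$-cycle.

Let $k\ge5$. Take any real $\Omega\in\mathcal C$ and a basis as in (S3). Then $\Omega+a_kK$ is a nonnegative combination of
$$H,\qquad H-E_1,\qquad2H-E_1-E_2,\qquad G_j=3H-E_1-\dots-E_j\quad(3\le j<k).$$
It is real and orthogonal to $E_k$, so it is orthogonal to $D=E_k+\bar E_k$.

By minimality, $D^2\ge0$ and $D$ is nonnegative on $\mathcal E$. So $D$ lies in the closed forward cone. It is therefore positive on $H$ and on $2H-E_1-E_2$, and nonnegative on $H-E_1$. Moreover
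$$D\cdot G_j=-K\cdot D+\textstyle\sum_{i>j}D\cdot E_i\ge2 .$$
It follows that $\Omega\in\operatorname{span}(K,H-E_1)$.

Thus a nonempty open set of real classes is covered by countably many planes. The space of real classes therefore has dimension $\rho\le2$. The Lefschetz formula gives $\chi(\operatorname{Fix}c)=2+b_2-2\rho\ge4$, so the fixed set has at least two components. ∎

**Lemma 5.2.** *If $X=\mathbb{CP}^2$ or $Q$, then $(X,\omega,c)$ is equivariantly deformation equivalent to one of the following Kähler models:*

- *$\mathbb{CP}^2$ with complex conjugation;*
- *$Q$ with $(x,y)\mapsto(\bar y,\bar x)$;*
- *$Q$ with a product of two involutions, each a reflection or the antipodal map.*

*Proof.* On $Q$, a regular $J$ has no negative curves. So the two fibre classes cannot degenerate, and they give transverse foliations by spheres [Gr]. These identify $Q$ with a product of two spheres. The involution either exchanges the factors or is a product of orientation-reversing involutions, which gives the listed maps.

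Choose area forms on the factors whose sum $\sigma_1+\sigma_2$ is real. Since $\omega\wedge\sigma_i>0$, the segment from $\omega$ to $\sigma_1+\sigma_2$ is symplectic.

On $\mathbb{CP}^2$ there is a fixed point, because the Euler characteristic is odd. Blow up a small invariant ball, and choose a real tamed $J$ making the exceptional sphere $E$ holomorphic. The spheres in class $H-E$ form an equivariant fibration $\pi$ with section $E$. Take two fixed points off $E$ in different fibres. The sphere in class $H$ through them is an invariant section disjoint from $E$.

Uniformizing the fibres identifies the blow-up equivariantly with $\mathbb P(N\oplus\mathbb C)$, where $N$ is a Real line bundle of degree $-1$ over $E$. Since the degree is odd, $c|_E$ is a reflection. By Lemma 2.1, this is the standard real blow-up of $\mathbb{CP}^2$.

The given form and a standard form induce the same orientation, and both are positive on the fibres and on $E$. Add $t\pi^*\sigma$ to each, where $\sigma$ is a real area form and $t$ grows from $0$. For large $t$, interpolate linearly. This is a path of real symplectic forms for which $E$ stays symplectic. Blowing down $E$ along the path proves the claim. ∎

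*Proof of Theorem 1(b).* Since $c^*=c'^*$, we can blow down the same classes for both involutions until both are minimal. At each stage, the cohomology of both blow-downs is the orthogonal complement of the contracted classes. Their exceptional classes are the elements of $\mathcal E$ in that complement.

By Lemmas 5.1 and 5.2, both minimal manifolds deform to listed models. For a product involution of $Q$, the sign $\beta$ of the class pulled back from a factor is $+1$ for a reflection and $-1$ for the antipodal map. So the hypotheses force the two models to agree, compatibly with the identification of cohomology.

The equivariant deformation class of each blow-up depends only on that of the manifold below it. Indeed, we can shrink the balls, carry them along a deformation, and move their centres. The centres move in the fixed set or in its complement, and both are connected. Frames do not matter either: $U(2)$ is connected, and changing the frame of an invariant ball by an element of $O(2)$ does not change the blow-up.

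We obtain a homologically trivial diffeomorphism $f$ with $fc=c'f$, such that $f^*\omega$ is joined to $\omega$ by $c$-real symplectic forms. Theorem 1(a) finishes the proof. ∎

*Proof of Theorem 1(c).* There is a real Kähler structure on $(X,c)$ whose form is joined to $\omega$ by real symplectic forms. We have just proved this when the fixed set is connected or empty. Otherwise it is [KS, Theorem 1.1].

We first deform this rational surface so that it has no smooth rational curve of square $\le-2$. Its Kuranishi base is smooth and carries an antiholomorphic involution, whose fixed points parametrize real deformations.

Every rational surface has arbitrarily small deformations that are $\mathbb{CP}^1\times\mathbb{CP}^1$ or very general blow-ups of the plane. These contain no such curves [dF]. Hence, if a class is represented by such a curve somewhere in the Kuranishi family, it is effective only on a proper analytic subset of the base. Countably many proper analytic subsets cannot cover the real points of the base, which form a totally real submanifold of half dimension. So the required real deformation exists.

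By Lemma 2.3(a), $[\omega]$ is positive on every curve of the deformed surface. By the classical Nakai–Moishezon criterion for real classes, it contains a Kähler form. Averaging makes this form real, and Theorem 1(a) identifies it equivariantly with $\omega$. ∎

## 6. Proof of Theorem 2

**(a)** By Theorem 1(c), both involutions are real structures on del Pezzo surfaces, with Kähler class the same multiple of $c_1$. Real del Pezzo surfaces of equal degree with homeomorphic nonempty real loci are deformation equivalent through real del Pezzo surfaces [DIK, §17.3]. Along such a deformation, choose real Kähler forms in that multiple of $c_1$. The equivariant Moser argument gives the conjugating symplectomorphism.

**(b)** By Lemmas 5.1 and 5.2, all fixed sets are connected or empty. A free involution blows down, in conjugate pairs, to a product involution of $Q$. So free involutions occur only on $Q$ and $X_3$.

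Let $G$ be the group of isometries of $H^2(X;\mathbb Z)$ fixing $K$. For $Q,X_0,\dots,X_4$ it is, respectively,
$$\mathbb Z_2,\quad1,\quad1,\quad\mathbb Z_2,\quad S_3\times\mathbb Z_2,\quad S_5 .$$
It is classical that $G$ acts on the del Pezzo surface by automorphisms commuting with the standard conjugation $c_0$, for which $c_0^*=-1$. The monotone form is unique up to scale and diffeomorphism, so we may take it $G$-invariant and $c_0$-real.

For $Q=(\mathbb{CP}^1)^2$, let $G$ permute the coordinates. Realize $X_3$ as the closure of $\{x_1x_2x_3=1\}$ in $(\mathbb{CP}^1)^3$, with $G$ acting by permutations and simultaneous inversion. In both cases use the sum of the Fubini–Study forms. Consider the following model involutions.

- The maps $\sigma c_0$, for $\sigma\in G$ with $\sigma^2=1$. They all have fixed points. On $Q$ and $X_3$ they fix $(1,\dots,1)$.
- On $Q$ and $X_3$, the free involutions $(x_i)\mapsto(\varepsilon_i/\bar x_i)$. Here the signs $\varepsilon_i$ are not all $+1$, and on $X_3$ their product is $+1$. There are three on each manifold.

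Every $c$ has the same pair $(c^*,\beta_c)$ as exactly one model $c_1$. If $c$ has fixed points, take $\sigma=-c^*$. If $c$ is free, the blow-down description shows that the real integral classes have as a basis the classes $F_i$ pulled back from the factors, and that $\beta_c\not\equiv1$. Take $\varepsilon_i=\beta_c(F_i)$. On $X_3$ the product of these signs is $+1$, because $\sum F_i=-K$ and the canonical bundle is Real.

By Theorem 1(b), $c=gc_1g^{-1}$ for a symplectomorphism $g$. Let $\gamma\in G$ act on cohomology as $g$ does. Then $\gamma$ preserves $(c_1^*,\beta_{c_1})$, and the formulas for the models show that it commutes with $c_1$. So $g\gamma^{-1}$ conjugates $c_1$ to $c$ and is homologically trivial. On these six manifolds, every homologically trivial symplectomorphism is Hamiltonian [Gr, AM, LP, Ev]. This classifies the involutions and gives the first two rows of the table.

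Each $\sigma$ is a product of reflections in $p\le2$ orthogonal roots $\alpha_i\in K^\perp$. Let $L=\operatorname{Fix}(\sigma c_0)$. Arnold's lemma says that $[L]\cdot x\equiv x\cdot\sigma x \pmod 2$ for all $x$; see [BKM1, §7]. Together with the Lefschetz formula, it gives
$$\chi(L)=2-b_2+2p,\qquad[L]\equiv K+\textstyle\sum\alpha_i\pmod2 .$$

The nonempty root systems here are $A_1$, $A_2\times A_1$ and $A_4$. In them, $p$ and $\sum\alpha_i$ mod $2$ determine $\sigma$, with one exception. The fifteen double transpositions in $S_5$ give only five classes mod $2$.

In that case $L\cong\mathbb{RP}^2$. In $X_k$ with $k\le8$, Lagrangian projective planes that are homologous mod $2$ are related by a homologically trivial symplectomorphism [BLW]. On $X_4$ they are therefore Hamiltonian isotopic. This proves the statement on Lagrangians and gives the last row, with $16=1+10+5$. ∎

## 7. Proof of Theorem 3

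### 7.1 A constraint from gauge theory

Consider a path of real Fredholm operators with invertible endpoints. Its *parity* in $\mathbb Z/2$ is zero if the canonical orientations of the determinant line at the two ends agree along the path. For a loop, the parity is $w_1$ of the index bundle.

Let $J$ be real, and let $L$ be a Real line bundle of class $A$ with a Real unitary connection $B$. For an invariant Hermitian metric, the spin$^c$ Dirac operator
$$\Omega^{0,0}(L)\oplus\Omega^{0,2}(L)\longrightarrow\Omega^{0,1}(L)$$
commutes with the antilinear involutions induced by $c$. Let $D_B$ be its restriction to invariant sections. Its real index is $1+\frac12(A^2-K\cdot A)$.

If the metric is Kähler and $B$ is holomorphic, then $D_B$ is the Dolbeault operator $\sqrt2(\bar\partial+\bar\partial^*)$. Its kernel and cokernel are the real parts of $H^0(L)\oplus H^2(L)$ and $H^1(L)$.

**Lemma 7.1.** *Suppose $A^2-K\cdot A=-2$. Let $J_t$, $t\in[0,1]$, be real and $\omega$-compatible, with $J_0$ and $J_1$ integrable. Suppose neither $A$ nor $K-A$ is $J_t$-effective for any $t$. Then the Dolbeault operators at $t=0,1$ are invertible, and the path of Dirac operators joining them has parity zero.*

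*Proof.* The Dolbeault operators have index zero. They are injective by the hypothesis and Serre duality, so they are invertible.

For each $t$, consider the Seiberg–Witten equations
$$D_B\psi=0,\qquad F_B^+=q(\psi)-ir\omega+\chi(r)F_K^+,\qquad d^*(B-B_0)=0.\tag{3}$$
The unknowns are a Real connection $B$, an invariant spinor $\psi$, and *also the number* $r\in\mathbb R$. Here $q$ is the usual quadratic term, $B_0$ is a Real reference connection, and $F_K$ is the curvature of the canonical connection on the canonical bundle. The function $\chi$ equals $0$ for $r\gg0$, equals $1$ for $r\ll0$, and has small derivative.

*The solutions are bounded.* For $r\gg0$, (3) is Taubes's system for the class $A$. For $r\ll0$, charge conjugation turns it into Taubes's system for $K-A$, with parameter $-r$.

Taubes's compactness theorem [Ta] says that a sequence of solutions with parameter tending to $+\infty$ makes the corresponding class effective. Its estimates are uniform over compact families of compatible structures, so it applies to the family $J_t$; compare [Kr]. By hypothesis, $r$ is therefore bounded on the solution set, uniformly in $t$. Since $b_1(X)=0$, the usual a priori estimates then bound $(B,\psi)$ in every Sobolev norm.

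*There is exactly one solution with $\psi=0$.* We have $b_1=0$, the harmonic self-dual forms are spanned by $\omega$, and anti-invariant functions have mean zero. So $(d^+,d^*)$ is injective on anti-invariant $1$-forms, with cokernel spanned by $\omega$.

Pairing the curvature equation with $\omega$ determines $r$ uniquely and transversely, because $\chi'$ is small. The remaining equations then determine a unique connection $B_t$. The linearization of (3) at this solution is the direct sum of $D_{B_t}$ and an operator that is invertible for every $t$.

*For $t=0,1$ there are no other solutions.* The metric is Kähler and the perturbation has type $(1,1)$. The standard integration by parts shows that $B$ is holomorphic, and that the two components of $\psi$ define holomorphic sections in the classes $A$ and $K-A$. Both sections vanish.

The map defined by (3) is a linear Fredholm operator of index zero plus a compact map. After composing with a continuous path of parametrices, it has the form identity plus compact. Its Leray–Schauder degree on a large ball is independent of $t$.

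For $t=0,1$, this degree is the sign of the unique, nondegenerate zero. So these two signs agree. This says exactly that the path of linearizations has parity zero, and hence so does the path $D_{B_t}$. ∎

### 7.2 The examples

Let $N=k-9\ge1$ and $M=\nu+6$. Fix a smooth real cubic $C\subset\mathbb{CP}^2$ with a real flex as origin. Identify the identity component of $C(\mathbb R)$ with $\mathbb R/\mathbb Z$. Choose
$$q_1,\dots,q_8\in\big(0,\tfrac1{100}\big),\qquad\theta_n\in\big(\tfrac1n,\tfrac1{n-1}\big)\quad(7\le n\le M),$$
so that $1,q_1,\dots,q_8,\theta_n$ are rationally independent for each $n$.

For $\theta\in(0,\frac16)$, put $q_9=-\theta-q_1-\dots-q_8$. Let $Y_\theta$ be the blow-up of the plane at the nine distinct real points $q_i\in C$, with exceptional classes $e_i$. The strict transform of the cubic, still called $C$, has class $F=3H-\sum e_i$. Its normal bundle $\mathcal N_\theta$ is the point $\theta$ of $\operatorname{Pic}^0(C)\cong C$.

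Next blow up $N$ fixed distinct points $p_1,\dots,p_N\in\mathbb{RP}^2\setminus C$, with exceptional curves $E_1,\dots,E_N$. Trivialize the resulting family equivariantly. We obtain real complex structures $I_\theta$ on a fixed pair $(X_k,c)$. Here $c^*=-1$, the fixed set is $\#_{k+1}\mathbb{RP}^2$, and $K=-F+\sum E_i$.

The class $h=10H-\sum e_i$ is ample on $Y_\theta$, and $h\cdot F=21$. Fix $\delta>21M$ and put
$$\Omega_0=h+\lambda F-\delta\textstyle\sum E_i .$$

**Lemma 7.2.** *For large $\lambda$, the class $\Omega_0$ is Kähler for every $I_{\theta_n}$.*

*Proof.* It is positive on $C$ and on the $E_i$, and it has positive square for large $\lambda$. Any other curve is the strict transform of a curve $\Gamma\ne C$ in $Y_{\theta_n}$.

By rational independence, the restriction $\operatorname{Pic}(Y_{\theta_n})\to\operatorname{Pic}(C)$ is injective. So $\Gamma$ meets $C$, that is, $F\cdot\Gamma\ge1$. Let $\mu$ be the largest multiplicity of $\Gamma$ at the points $p_i$.

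If $\mu\le1$, then $(h+\lambda F)\cdot\Gamma\ge\lambda$. If $\mu\ge2$, adjunction gives
$$\Gamma^2\ge\mu(\mu-1)-2+F\cdot\Gamma\ge\mu^2/4 .$$
The Hodge index theorem then gives $(h+\lambda F)\cdot\Gamma\ge\frac\mu2\sqrt{42\lambda}$.

In both cases $(h+\lambda F)\cdot\Gamma>N\delta\mu$, once $\lambda$ is large in terms of $N\delta$ alone. The Nakai–Moishezon criterion applies. ∎

For $1\le m\le M$, put $A_m=mF-E_1$. Then $A_m^2=-1$ and $K\cdot A_m=1$, as for a $(-1)$-torus. Also $\Omega_0\cdot A_m=21m-\delta<0$.

Take $\lambda\ge\delta$. For small $\epsilon>0$, the class
$$P_0=\Omega_0+(\delta-\epsilon)K=h+(\lambda-\delta+\epsilon)F-\epsilon\textstyle\sum E_i$$
is Kähler, and it satisfies
$$K\cdot P_0=N\epsilon-21<0,\qquad P_0\cdot(K-A_m)=(N+1)\epsilon-21(m+1)<0 .$$

All these conditions are open. So we can choose a class $\Omega$ near $\Omega_0$, with rationally independent coordinates, that is Kähler for all $I_{\theta_n}$. With $P=\Omega+(\delta-\epsilon)K$, we still have
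$$\Omega\cdot A_m<0,\qquad P\in\mathcal C,\qquad K\cdot P<0,\qquad P\cdot(K-A_m)<0.\tag{4}$$
Let $\omega_n\in\Omega$ be a real Kähler form for $I_{\theta_n}$.

**Proposition 7.3.** *For $7\le n<n'\le M$, no diffeomorphism $f$ commuting with $c$ satisfies $f^*\omega_{n'}=\omega_n$.*

*Proof.* Suppose $f$ exists. It fixes $\Omega$, so by rational independence it acts trivially on $H^2(X;\mathbb Z)$. Consider two arcs of real almost complex structures:

1. the arc $I_\theta$, for $\theta$ from $\theta_{n'}$ to $\theta_n$;
2. a generic arc $J_t$ of $\omega_n$-compatible structures from $I_{\theta_n}$ to $f^*I_{\theta_{n'}}$.

Together they define a fibrewise real almost complex structure on the mapping torus $Z\to S^1$ of $f$. By Lemma 2.1, the Real line bundles of classes $F$ and $-E_1$ extend to Real line bundles $\mathcal L$ and $\mathcal L'$ on $Z$.

Let $w(m)\in\mathbb Z/2$ be the parity of the loop of real Dirac operators twisted by $\mathcal L^m\otimes\mathcal L'$. For $1\le m\le n$, we compute it as the sum of the parities of the two arcs.

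*The second arc contributes zero.* The class $A_m$ is not $J_t$-effective, since $\Omega\cdot A_m<0$. At the endpoints, $K-A_m$ is not effective, since it is negative on the nef class $H$.

At an interior point, $J_t$ is regular or subregular. By (4) and Lemma 2.3, a curve $S$ with $P\cdot S\le0$ would be an embedded $(-2)$-sphere. But then $K\cdot S=0$, so $P\cdot S=\Omega\cdot S>0$. Thus $P$ is positive on all curves, and (4) shows that $K-A_m$ is not effective. Lemma 7.1 gives parity zero.

*The first arc contributes $0$ for $m<n$ and $1$ for $m=n$.* The sheaf $\mathcal O(-E_1)$ has no cohomology. Since $C$ and $E_1$ are disjoint, there are exact sequences
$$0\to\mathcal O((j-1)C-E_1)\to\mathcal O(jC-E_1)\to\mathcal N_\theta^{\,j}\to0 .$$
The bundle $\mathcal N_\theta^{\,j}$ has no cohomology unless $j\theta\in\mathbb Z$.

On our arc, $0<\theta<\frac1{n-1}$. So for $m<n$ the Dolbeault operator is invertible throughout. For $m=n$ it is invertible except at the interior point $\theta=1/n$. There, restriction to $C$ identifies the cohomology with that of $\mathcal O_C$, so the kernel and cokernel are one-dimensional.

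At this point, the derivative of the operator induces a map from the kernel to the cokernel. This map is the obstruction to extending the holomorphic section to first order in $\theta$. An extension would restrict on $C$ to a first-order trivialization of $\mathcal N_\theta^{\,n}$. That is impossible, because $\theta\mapsto n\theta$ is an immersion into $\operatorname{Pic}^0(C)$. So the crossing is transverse and has parity $1$.

We have shown that
$$w(1)=\dots=w(n-1)=0,\qquad w(n)=1.\tag{5}$$

*Index theory contradicts (5).* The real families index [AS], followed by $w_1$, is an additive map
$$KR(Z)\longrightarrow KO(S^1)\longrightarrow\mathbb Z/2 .$$
It sends $\mathcal L^m\otimes\mathcal L'$ to $w(m)$.

Choose an invariant triangulation of the $5$-manifold $Z$. For $j=0,\dots,5$, take the union of the open stars, in the barycentric subdivision, of the barycentres of the $j$-simplices. These six invariant open sets cover $Z$. Each deformation retracts equivariantly onto a finite set, so $\mathcal L$ is trivial as a Real bundle on each.

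It follows that $(\mathcal L-1)^6=0$ in $KR(Z)$. Multiplying by $\mathcal L^{n-6}\otimes\mathcal L'$ gives
$$\sum_{j=0}^6\binom6j\,w(n-j)\equiv0\pmod2 .$$
Since $n\ge7$, this contradicts (5). ∎

*End of the proof of Theorem 3.* Along the family $I_\theta$, the cohomologous forms $\omega_7,\dots,\omega_M$ are joined by paths of real Kähler forms. Put $\omega=\omega_7$. By (S1), $\omega_n=g_n^*\omega$ for diffeomorphisms $g_n$ isotopic to the identity.

The $\nu$ involutions $g_ncg_n^{-1}$ of $(X_k,\omega)$ have properties 1 and 2 by construction. Property 3 is Proposition 7.3. ∎
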